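\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\em Proof:~}}{\hfill$\bigtriangleup$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}

\title{On thin latin hypercuboids that cannot be extended}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $d\ge2$ and $\varepsilon>0$. We show that for almost all $k$ there is a latin
hypercuboid of order $k$ with at most $(2^{-d}+\varepsilon)k$ layers of dimension $d$
to which no layer can be added. In particular, a non-extendible latin cuboid can be about
a quarter full, while the known series are at least about half full.
If the dimension may grow, then five layers are enough for every order $5q$ with $q$ an odd
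prime power, a bounded number of layers is enough for the powers of any fixed prime,
and $O(\sqrt{k\log k})$ layers are enough for every order.
\end{abstract}

Let $\Sigma$ be an alphabet of $k$ symbols. A \emph{line} of $\Sigma^n$ is a set of $k$ words
that agree outside one position. An \emph{MDS code} (with distance $2$) of length $n$ and
order $k$ is a subset of $\Sigma^n$ that meets every line in exactly one word.
For $n=d+1$, these codes are the graphs of the \emph{latin hypercubes} $\Sigma^d\to\Sigma$.

By a \emph{system} we mean a collection of pairwise disjoint MDS codes in $\Sigma^n$.
A system of $\ell$ codes of length $d+1$ is the same object as a
$k\times\dots\times k\times\ell$ \emph{latin hypercuboid} with $\ell$ layers of dimension $d$
(a latin rectangle if $d=1$, a latin cuboid if $d=2$).
It is \emph{completable} if it is a part of a system of $k$ codes, and
\emph{non-extendible} if every MDS code meets one of its members.

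Let $\nu_d(k)$ be the least number of codes in a non-extendible system of length $d+1$ and
order $k$, and let $\nu(k)=\min_d\nu_d(k)$.
``Almost all $k$'' means all $k$ outside a set of density $0$.

By Hall's theorem \cite{Hall}, $\nu_1(k)=k$. The question of what remains of this theorem in
higher dimensions is connected with perfect codes. Krotov \cite{Kro} showed that a
non-completable two-layer hypercuboid of order $4$ would give an optimal binary code that is not a
doubly-shortened $1$-perfect code. The conjecture stated there, that all hypercuboids of order $4$ are
completable, was proved by Potapov \cite{Pot}.

Larger orders behave differently. After the first examples of Hor\'ak \cite{Hor},
Kochol \cite{Koch} constructed non-completable cuboids with $\ell$ layers whenever
$k/2<\ell\le k-2$, and conjectured that there are no thinner ones.
McKay and Wanless \cite{MW} found small counterexamples. Bryant, Cavenagh, Maenhaut, Pula,
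and Wanless \cite{BCMPW} constructed non-completable cuboids with $k/2$ layers for even
$k\ge8$ and non-extendible cuboids with $(k-1)/2$ layers for $k\equiv3\pmod4$, $k\ge7$.
For higher dimensions, see \cite{Bow}. To our knowledge, in no dimension was there an infinite
series of non-completable hypercuboids with at most $ck$ layers for a constant $c<1/2$.

In this paper we prove that one half is not the threshold in any dimension $d\ge2$, and that the
number of layers need not grow with the order at all. Namely,
\begin{itemize}
\item $\nu_d(k)\le(2^{-d}+\varepsilon)k$ for almost all $k$ (Theorem~\ref{th:fixed});
\item $\nu(5q)\le5$ for every odd prime power $q$, the function $\nu$ is bounded on the powers of each prime,
and $\nu(k)\le(\log\log k)^{1+o(1)}$ for almost all $k$ (Theorem~\ref{th:bounded});
\item $\nu(k)=O(\sqrt{k\log k})$ for all $k$ (Theorem~\ref{th:all}).
\end{itemize}
For $d=2$ the linear growth in $k$ is correct, because $\nu_2(k)\ge\gamma k$ for an absolute
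constant $\gamma>0$ by the results on avoidable arrays \cite{ACO}.

The first two theorems rest on divisibility obstructions.
Parity arguments were applied to cuboids in \cite{BCMPW}; here the obstructions come from polynomials of low
degree, in the spirit of the Chevalley--Warning theorem.

\section{Notation and auxiliary facts}

Let $p$ be a prime. A function $F:\Sigma^n\to\F_p$ is a \emph{sum of lines} if it is a linear
combination of characteristic functions of lines. Every function that does not depend on one of the
positions is a sum of lines. If $F$ is a sum of lines and $C$ is an MDS code, then
$$\val F=\sum_{\bar x\in C}F(\bar x)$$
is the sum of the coefficients of the combination, so it does not depend on $C$.
We call $F$ a \emph{barrier} if $\val F\ne0$. A system is \emph{$p$-blocked} if the union of
its codes contains the support of a barrier.

Taking $\Sigma=\Z_k$, we see that $\Sigma^n$ is partitioned into the $k$ MDS codes
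$\{\bar x\mid x_1+\dots+x_n=c\}$. Hence every sum of lines satisfies
\begin{equation}\label{eq:val}
\sum_{\bar x\in\Sigma^n}F(\bar x)=k\val F.
\end{equation}

\begin{lemma}\label{l:block}
A $p$-blocked system of $\ell$ codes of order $k$ is non-extendible, and $\ell\equiv k\pmod p$.
\end{lemma}
\begin{proof}
An MDS code disjoint from the system would give $\val F=0$.
Summing $F$ over the codes of the system shows that the left side of (\ref{eq:val}) equals $\ell\val F$.
\end{proof}

The next lemma is the usual wreath-product construction (cf.\ \cite{Phe}), applied to several
codes at once. It turns intersecting codes into disjoint ones. A word over the alphabet $A\times G$ is
written as $(\bar y,\bar x)$, where $\bar y\in A^n$ and $\bar x\in G^n$.

\begin{lemma}\label{l:stack}
Let $C_1,\dots,C_\ell\subset A^n$ be MDS codes, possibly intersecting or equal, and let
$P(\bar y)=\{i\mid\bar y\in C_i\}$. For every $\bar y$, let $(D_{i,\bar y})_{i\in P(\bar y)}$ be
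a system in $G^n$. Then the sets
$$\widehat C_i=\{(\bar y,\bar x)\mid \bar y\in C_i,\ \bar x\in D_{i,\bar y}\},\qquad i=1,\dots,\ell,$$
form a system over $A\times G$. The codes $D_{i,\bar y}$ can be chosen whenever
$|P(\bar y)|\le|G|$, and they cover $G^n$ if $|P(\bar y)|=|G|$.
\end{lemma}
\begin{proof}
On a line of direction $j$, the condition $\bar y\in C_i$ determines $y_j$, and then the condition
$\bar x\in D_{i,\bar y}$ determines $x_j$. So $\widehat C_i$ is an MDS code. Disjointness is clear, and the last claim
follows from the partition above.
\end{proof}

\section{A barrier of small density}\label{s:barrier}

In this section we fix a prime $p$ and an integer $r\ge2$ and put
$$\Gamma=\F_p^r,\qquad b=p^r,\qquad d=(p-1)r,\qquad n=d+1.$$
Note that $n<b$. The constants in $O(\cdot)$ depend only on $p$ and $r$.

Let $A$ be an alphabet of size $m$. A tuple $\beta=(\beta_1,\dots,\beta_n)$ of maps $A\to\Gamma$
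is \emph{balanced} if the size of every fiber $\beta_j^{-1}(\gamma)$ differs from $m/b$ by less than $2$.
Denote
$$S(\beta)=\{\bar x\in A^n\mid\beta_1(x_1)+\dots+\beta_n(x_n)=0\}.$$

\begin{lemma}\label{l:barrier}
For every $m$ there is a balanced $\beta$ such that the characteristic function of $S(\beta)$
is a barrier.
\end{lemma}
\begin{proof}
For any $\beta$, this function equals
$$\prod_{i=1}^r\Big(1-\big(\beta_1(x_1)_i+\dots+\beta_n(x_n)_i\big)^{p-1}\Big).$$
After expansion, every term involves at most $d<n$ positions. So it is a sum of lines.

Start with a tuple $\beta$ whose fibers have sizes $\lfloor m/b\rfloor$ or $\lceil m/b\rceil$, and fix a symbol
$o\in A$. Let $e_1,\dots,e_d$ be the standard basis vectors of $\Gamma$, each repeated $p-1$ times.
For $J\subset\{1,\dots,d\}$, obtain a balanced tuple $\beta^J$ by adding $e_j$ to $\beta_j(o)$ for every $j\in J$.
Take an MDS code $C$ and consider
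$$\sum_J(-1)^{|J|}\,|C\cap S(\beta^J)|.$$
If $x_j\ne o$ for some $j\le d$, then the membership of $\bar x$ in $S(\beta^J)$ does not depend on whether
$j\in J$, and $\bar x$ contributes $0$. Exactly one word of $C$ has $x_1=\dots=x_d=o$. For this word, write
$-\sum_j\beta_j(x_j)=(\gamma_1,\dots,\gamma_r)$ with $0\le\gamma_i<p$. Its contribution is
$$\prod_{i=1}^r(-1)^{\gamma_i}\binom{p-1}{\gamma_i}\equiv1\pmod p.$$
Hence $|C\cap S(\beta^J)|\not\equiv0\pmod p$ for some $J$.
\end{proof}

\begin{remark}\rm
For $p=r=2$, we get, for every $m$, a set of triples that meets every latin square of order $m$ and has
fewer than $m/4+2$ triples in each line. The thinnest unavoidable arrays previously known to us, due to
Pebody (see \cite{CO}), have about $m/3$ triples in a line.
\end{remark}

It remains to cover $S(\beta)$ by few disjoint codes. We first cover it fractionally.

\begin{lemma}\label{l:near}
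For large $m$ and any balanced $\beta$, there is an MDS code in $A^n$ all but $O(m^{d-1})$ of whose
$m^d$ words lie in $S(\beta)$.
\end{lemma}
\begin{proof}
Write $m=bM+h$ with $M$ odd and $0\le h<2b$. Identify $\Gamma$ with the additive group of $\F_b$, and let
$H=\Gamma\times\Z_M$. Choose $\alpha\in\F_b\setminus\{0,-1\}$ and put $\theta(\gamma,z)=(\alpha\gamma,z)$.
Both $x\mapsto\theta x$ and $x\mapsto x+\theta x$ are bijections of $H$. So the sets of cells
$\{(x,\theta x+c)\mid x\in H\}$, $c\in H$, are disjoint transversals of the addition table of $H$.

Take $h$ of these transversals and new symbols $\infty_1,\dots,\infty_h$. For every cell $(x,y)$ of the $i$th
transversal, put $x*y=\infty_i$ and $x*\infty_i=\infty_i*y=x+y$. Keep $x*y=x+y$ in the other cells of $H^2$, and
define $*$ on the new symbols by any latin square. The result is a latin square of order $m$ that agrees with
the addition in $H$ outside $O(m)$ cells.

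Consider the MDS code $\{\bar x\mid(\dots(x_1*x_2)*\dots)*x_d=x_n\}$. If $x_1,\dots,x_d$ are independent and
uniform, then each multiplication is applied to a uniform cell. So all but $O(m^{d-1})$ codewords lie in $H^n$ and satisfy
$x_1+\dots+x_d-x_n=0$.

Since $\beta$ is balanced, we can rename the symbols in each position so that, for all but $O(1)$ symbols,
$\beta_j$ is the projection $H\to\Gamma$ if $j\le d$ and its negative if $j=n$.
A given symbol occurs in a given position in $m^{d-1}$ codewords, and the lemma follows.
\end{proof}

If weights are assigned to MDS codes, then the \emph{load} of a word is the total weight of the codes
containing it.

\begin{lemma}\label{l:frac}
For every rational $\delta\in(0,1/2)$ there is $m_0$ with the following property. If $m\ge m_0$ and $\beta$ is balanced, then
the MDS codes in $A^n$ can be given nonnegative rational weights, with the sum at most $(1/b+\delta)m$, such that
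every word of $S(\beta)$ has load exactly $1$ and every other word has load at most $1$.
\end{lemma}
\begin{proof}
For $\bar\gamma\in\Gamma^n$, denote $B_{\bar\gamma}=\prod_j\beta_j^{-1}(\gamma_j)$. The set $S(\beta)$ is the union
of the boxes $B_{\bar\gamma}$ over $Z=\{\bar\gamma\mid\sum_j\gamma_j=0\}$.
Let $\mathcal Y$ be the set of tuples $Y=(T_1,\dots,T_n,c)$ with $T_j\in GL(\Gamma)$ and $c\in\Gamma$, and let $\chi_Y$ be
the characteristic function of $\{\bar\gamma\mid\sum_jT_j\gamma_j=c\}$.
For $Y_0=(I,\dots,I,0)$, this set is $Z$.

{\em Approximating $\chi_Y$ by loads.} Apply Lemma~\ref{l:near} to the balanced tuple
$(T_1\beta_1-c,T_2\beta_2,\dots,T_n\beta_n)$, and call the resulting code $C_Y$. Every box contains at most
$(m/b+2)^d$ words of $C_Y$, while the $b^d$ boxes with $\chi_Y(\bar\gamma)=1$ contain
$m^d-O(m^{d-1})$ words together. Hence, for all $\bar\gamma$,
$$|C_Y\cap B_{\bar\gamma}|=(m/b)^d\big(\chi_Y(\bar\gamma)+O(1/m)\big).$$
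Distribute the weight $m/b$ equally among the images of $C_Y$ under all tuples of symbol permutations that
preserve the fibers of $\beta_1,\dots,\beta_n$. Then every word of $B_{\bar\gamma}$ has the rational load
\begin{equation}\label{eq:load}
\pi_Y(\bar\gamma)=\frac mb\cdot\frac{|C_Y\cap B_{\bar\gamma}|}{|B_{\bar\gamma}|}=\chi_Y(\bar\gamma)+O(1/m).
\end{equation}

{\em The restrictions of the $\chi_Y$ to $Z$ span all functions on $Z$.} It is enough to obtain the restriction of every
complex character $\bar\gamma\mapsto\exp(\frac{2\pi i}p\sum_j\langle a_j,\gamma_j\rangle)$.
This restriction does not change if the same vector is added to all the $a_j$. As $n<b$, we may therefore assume that all
$a_j$ are nonzero. Choose $T_j\in GL(\Gamma)$ with $\langle a_j,\gamma\rangle=\langle a_1,T_j\gamma\rangle$ for all $\gamma$.
Then the character is a function of $\sum_jT_j\gamma_j$, that is, a linear combination of the $\chi_Y$.

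{\em Choosing the weights.} Put $\omega_Y=\delta b/|\mathcal Y|$ for $Y\ne Y_0$ and
$\omega_{Y_0}=\delta b/|\mathcal Y|+1-\delta$. Then $\sum_Y\omega_Y\chi_Y$ equals $1$ on $Z$ and $\delta$ elsewhere.
By (\ref{eq:load}), the function $\sum_Y\omega_Y\pi_Y$ takes these values up to $O(1/m)$.

Fix $\mathcal Y'\subset\mathcal Y$, independent of $m$, such that the restrictions of the $\chi_Y$, $Y\in\mathcal Y'$, form
a basis. For large $m$, the rational matrix $(\pi_Y(\bar\gamma))_{Y\in\mathcal Y',\,\bar\gamma\in Z}$ is invertible, and its inverse is
bounded. So, changing the $\omega_Y$ by rational amounts $O(1/m)$, we can make $\sum_Y\omega_Y\pi_Y$ exactly $1$ on $Z$.
If $m$ is large in terms of $\delta$, then the $\omega_Y$ remain positive, the loads outside $S(\beta)$ are
$\delta+O(1/m)\le1$, and the total weight is
$$\frac mb\big(1+(b-1)\delta+O(1/m)\big)\le(1/b+\delta)m.$$
\end{proof}

\section{Hypercuboids of fixed dimension}

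\begin{prop}\label{p:fixed}
Let $p$, $b$, $n$ be as in Section~\ref{s:barrier}, and let $\delta$, $m_0$ be as in Lemma~\ref{l:frac}.
For every $m\ge m_0$ there is $Q$ such that, for every $g$ not divisible by $p$, there is a
$p$-blocked system of length $n$ and order $mg$ with at most $(1/b+\delta)mg+Qm$ codes.
\end{prop}
\begin{proof}
Take $\beta$ from Lemma~\ref{l:barrier}, and let $F$ be the characteristic function of $S(\beta)$.
Let $Q$ be a common denominator of the weights in Lemma~\ref{l:frac}. We obtain a list of at most
$(1/b+\delta)mQ$ MDS codes that covers every word of $S(\beta)$ exactly $Q$ times and every other word at most $Q$ times.

Write $g=uQ+v$ with $0\le v<Q$. Take $u$ copies of this list and $v$ copies of a partition of $A^n$ into $m$ MDS codes.
The new list has at most $(1/b+\delta)mg+Qm$ codes. It covers every word of $S(\beta)$ exactly $g$ times and every
other word at most $g$ times. By Lemma~\ref{l:stack} with $G=\Z_g$, it gives a system that covers $S(\beta)\times G^n$.

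The function $\widehat F(\bar y,\bar x)=F(\bar y)$ is supported by this set. It is a sum of lines, because it is a sum of functions
each independent of some position. Summing it over a product of an MDS code in $A^n$ and an MDS code in $G^n$, we find
$\val\widehat F=g^{n-1}\val F\ne0$.
\end{proof}

We will use the following consequence of the divergence of the sum of the reciprocals of the primes.
\begin{itemize}
\item[($*$)] For any $N$ and $\eta>0$, there is a finite set of primes greater than $N$ such that the integers divisible by
none of them have density less than $\eta$.
\end{itemize}

\begin{theorem}\label{th:fixed}
Let $d\ge2$ and $\varepsilon>0$. The inequality
$$\nu_d(k)\le(2^{-d}+\varepsilon)k$$
holds for almost all $k$. More precisely, for every sufficiently large $m$, it holds for all sufficiently large
odd multiples $k$ of $m$.
\end{theorem}
\begin{proof}
The second claim follows from Lemma~\ref{l:block} and Proposition~\ref{p:fixed} with $p=2$, $r=d$, and $\delta<\varepsilon$.

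For the first claim, fix $\eta>0$. Outside a set of density less than $2\eta$, the greatest power of $2$ dividing $k$ is bounded, and $k$ is
divisible by a prime from the set given by ($*$) with $N=\max(m_0,2)$. Let $m$ be the product of this power and this prime.
Then $k/m$ is odd, and $m$ takes finitely many values. So the inequality holds for all but finitely many such $k$.
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Hypercuboids with a bounded number of layers}

The following proposition multiplies the order by an arbitrarily large prime power at the cost of at most $p$
new layers. The \emph{weight} of a vector is the number of its nonzero entries.

\begin{prop}\label{p:mult}
Let $q\ge3$ be a prime power, and let $p$ be a prime that does not divide $qm$. If there is a $p$-blocked system of
$\ell<m$ codes of order $m$, then there is a $p$-blocked system of $\ell+t$ codes of order $qm$, where
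$t\in\{1,\dots,p\}$ and $t\equiv\ell(q-1)\pmod p$. Moreover, $\ell+t\le m$.
\end{prop}
\begin{proof}
Put $c=\ell+t$. By Lemma~\ref{l:block}, $\ell\le m-p$, so $c\le m$. Denote $\Theta=(\F_q\setminus\{0\})^c$.

{\em Step 1. There is a function $\varphi:\F_q^c\to\F_p$, supported by vectors of weight $t$, such that}
\begin{equation}\label{eq:marg}
\sum_{\bar u:\ u_i=v}\varphi(\bar u)=1\qquad\mbox{for all } i\in\{1,\dots,c\},\ v\in\F_q.
\end{equation}
Let $W=\{1,\dots,c\}\times(\F_q\setminus\{0\})$. For $\bar u$ of weight $t$, let $e(\bar u)\in\F_p^W$ be the characteristic vector
of $\{(i,u_i)\mid u_i\ne0\}$. The difference of any two unit vectors of $\F_p^W$ has the form $e(\bar u)-e(\bar u')$:
since $c>t$, the corresponding two elements of $W$ can be supplemented by the same $t-1$ elements with other indices.
So the differences $e(\bar u)-e(\bar u')$ span the vectors with zero sum.

Fix $\bar u^0$ of weight $t$, and let $\bar1\in\F_p^W$ be the all-one vector. The sum of the entries of
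$\bar1-q\,e(\bar u^0)$ is $c(q-1)-qt=\ell(q-1)-t=0$ in $\F_p$. Hence
$$\bar1=\sum_{\bar u}\varphi(\bar u)e(\bar u)\quad\mbox{with}\quad\sum_{\bar u}\varphi(\bar u)=q$$
for some $\varphi$. This is (\ref{eq:marg}) for $v\ne0$. For $v=0$, the sum in (\ref{eq:marg}) is $q-(q-1)=1$.

{\em Step 2. We have $\varphi=\sum_{\bar\theta\in\Theta}\varphi_{\bar\theta}$, where $\varphi_{\bar\theta}:\F_q^c\to\F_p$ is constant on
the cosets of the subspace $\F_q\bar\theta$.}
Let $\psi$ be a nontrivial additive character of $\F_q$ with values in the algebraic closure of $\F_p$.
As $p$ does not divide $q$, we can expand $\varphi$ in the characters $\bar u\mapsto\psi(\langle\bar s,\bar u\rangle)$, $\bar s\in\F_q^c$.
By (\ref{eq:marg}), the coefficients with $\bar s$ of weight $1$ vanish.

Since $q\ge3$, zero is a sum of $w$ nonzero elements of $\F_q$ for every $w\ge2$. So, for every $\bar s$ of weight different from $1$,
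there is $\bar\theta\in\Theta$ with $\langle\bar s,\bar\theta\rangle=0$, and the corresponding character is constant on the cosets of
$\F_q\bar\theta$. Thus $\varphi$ is a linear combination of the characteristic functions of such cosets over the algebraic closure.
All these functions take values in $\F_p$, so $\varphi$ is also such a combination over $\F_p$.

{\em Step 3. The system.} Let the given system be $E_1,\dots,E_\ell\subset\Z_m^{n_0}$, with a barrier $F_0$.
The new alphabet is $\F_q\times\Z_m$, and the $n=n_0(q-1)^c$ new positions are the pairs $(a,\bar\theta)$,
where $a\in\{1,\dots,n_0\}$ and $\bar\theta\in\Theta$. For $\bar y\in\F_q^n$ and $\bar x\in\Z_m^n$, define
$$\bar u(\bar y)=\sum_{a,\bar\theta}y_{a,\bar\theta}\,\bar\theta\in\F_q^c,\qquad
\bar z(\bar x)=\Big(\sum_{\bar\theta}x_{a,\bar\theta}\Big)_{a=1}^{n_0}\in\Z_m^{n_0}.$$
Both maps are surjective homomorphisms; for the first, note that $\Theta$ spans $\F_q^c$ because $q\ge3$.

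The sets $C_i=\{\bar y\mid u_i(\bar y)=0\}$, $i=1,\dots,c$, are MDS codes, since all entries of every $\bar\theta$ are nonzero.
We apply Lemma~\ref{l:stack} to them. If $\bar u(\bar y)$ has weight $t$, then $|P(\bar y)|=\ell$, and we take as the
$D_{i,\bar y}$ the $\ell$ disjoint MDS codes $\{\bar x\mid\bar z(\bar x)\in E_j\}$. For the other $\bar y$, we take any system of
$|P(\bar y)|\le m$ codes. The resulting system of $c$ codes covers the support of
$$F(\bar y,\bar x)=\varphi(\bar u(\bar y))\,F_0(\bar z(\bar x)).$$

{\em Step 4. $F$ is a barrier.} Write $F_0=w_1+\dots+w_{n_0}$, where $w_a$ does not depend on the $a$th position. Then
$$F(\bar y,\bar x)=\sum_{a,\bar\theta}\varphi_{\bar\theta}(\bar u(\bar y))\,w_a(\bar z(\bar x)).$$
The term with the index $(a,\bar\theta)$ depends neither on $y_{a,\bar\theta}$ nor on $x_{a,\bar\theta}$.
So $F$ is a sum of lines. By (\ref{eq:val}),
$$qm\val F=\big(q^{n-c}\cdot q\big)\big(m^{n-n_0}\cdot m\val F_0\big)\ne0.$$
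\end{proof}

Non-completable $5\times5\times3$ cuboids are known \cite{Koch}. We give an explicit one together with a barrier.

\begin{lemma}\label{l:five}
There is a $2$-blocked system of three codes of order $5$.
\end{lemma}
\begin{proof}
Consider the latin square over $\Z_5$, with rows and columns numbered from $0$,
$$L=\begin{pmatrix}0&1&2&3&4\\1&0&3&4&2\\2&3&4&0&1\\3&4&1&2&0\\4&2&0&1&3\end{pmatrix}.$$
Let $L'$ be obtained by exchanging $0$ and $1$ in the upper left $2\times2$ corner.
The graphs of $L'$, $L+2$, and $L+3$ form a system. Every line contains exactly two words not covered by it.
The following words (row, column, symbol) are not covered:
$$032,\quad012,\quad011,\quad021,\quad421,\quad424,\quad444,\quad442,\quad432.$$
In this cyclic sequence, any two consecutive words lie on a line. Every uncovered word lies on none or two of these nine lines.
So their sum modulo $2$ is supported by the system, and its value is $9\equiv1$.
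\end{proof}

\begin{theorem}\label{th:bounded}
{\rm a)} If $q_1,\dots,q_s$ are odd prime powers, then $\nu(5q_1\cdots q_s)\le3+2s$.
In particular, $\nu(5q)\le5$ for every odd prime power $q$.\\
{\rm b)} For every prime $p_0$, the sequence $\nu(p_0^a)$, $a=1,2,\dots$, is bounded.\\
{\rm c)} If $f(k)\to\infty$, then $\nu(k)\le f(k)\log\log k$ for almost all $k$.
\end{theorem}
\begin{proof}
The system given by Proposition~\ref{p:mult} again has fewer codes than its order, so the proposition can be applied repeatedly.

a) Start with Lemma~\ref{l:five}. Here $p=2$ and $t=2$ at every step.

b) Choose a prime $p\ne p_0$. Use Proposition~\ref{p:fixed} with $r=2$ and $\delta=1/4$, taking as $m\ge m_0$ and $g>2Q$
fixed powers of $p_0$. It gives a $p$-blocked system of order $mg$ with fewer than $mg$ codes.
Proposition~\ref{p:mult} with $q=p_0^a/(mg)$ shows that $\nu(p_0^a)\le mg$ for all large $a$.

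c) Fix $\eta>0$. There is $P\ge2$ such that, outside a set of density less than $\eta$, the number $k$ is not divisible by some prime
$p\le P$, and the greatest power of $2$ dividing $k$ is at most $P$. We use Proposition~\ref{p:fixed} with $r=2$ and $\delta=1/4$
for these primes $p$, and apply ($*$) twice.

The first application gives a prime divisor of $k$ greater than $P$ and than all the corresponding $m_0$. Let $m$ be its product with the
greatest power of $2$ dividing $k$. As $m$ takes finitely many values, the second application gives a prime divisor
$g>\max(m,2Q)$ of $k$.

So, outside a set of upper density at most $3\eta$, we have $k=mg\,q_1\cdots q_s$, where $mg$ is bounded in terms of $\eta$,
the $q_i$ are powers of distinct odd primes, and the order $mg$ admits a $p$-blocked system with fewer than $mg$ codes.
By Proposition~\ref{p:mult}, $\nu(k)\le mg+Ps$. By the Hardy--Ramanujan theorem, almost all $k$ have at most $2\log\log k$
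distinct prime divisors. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{remark}\rm
The complement of a non-extendible system of $\ell$ codes meets every line in exactly $k-\ell$ words and contains no MDS code.
Such multifold MDS codes were constructed in \cite{KP} for the multiplicity $k/2$.
Theorem~\ref{th:bounded} gives the multiplicity $k-5$ for $k=5q$.
\end{remark}

\section{Hypercuboids of arbitrary order}

The constructions above need a factorization of the order and say nothing about prime orders.
Here we use a random construction instead. The next lemma is an instance of Sapozhenko's container method \cite{Sap},
and we apply it in the same way as containers are applied to list colorings in \cite{ST}.

Let $V=\Z_a^d$. A map $g:V\to\Sigma$ is a \emph{coloring} if it is injective on every line.
A \emph{list assignment} $\Lambda$ attaches a set $\Lambda(\bar y)\subset\Sigma$ to every $\bar y\in V$.

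\begin{lemma}\label{l:cont}
For fixed $a\ge2$ and $k$ and for $d\to\infty$, there is a family of $e^{o(|V|)}$ list assignments, each with
the average list size at most $(1+o(1))k/a$, such that every coloring $g$ satisfies $g(\bar y)\in\Lambda(\bar y)$,
$\bar y\in V$, for some $\Lambda$ from the family.
\end{lemma}
\begin{proof}
Call two distinct words neighbors if they lie on a line, and let $N(T)$ be the set of neighbors of the words of $T$.
Let $I$ be a color class. Starting with $T=\emptyset$, add to $T$ a word of $I$ that has at least $\sqrt d$ neighbors
outside $N(T)$, as long as there is one. At the end, $|T|\le|V|/\sqrt d$, and $I$ is contained in
$$U(T)=\{\bar y\notin N(T)\mid\bar y\mbox{ has fewer than $\sqrt d$ neighbors outside }N(T)\}.$$
Every word of $U(T)$ lies on at least $d-\sqrt d$ lines that contain no other word of $U(T)$. There are $d|V|/a$ lines,
so $|U(T)|\le(1+o(1))|V|/a$.

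Do this for every color $\sigma$, obtaining $T_\sigma$, and put $\Lambda(\bar y)=\{\sigma\mid\bar y\in U(T_\sigma)\}$.
The $k$ sets $T_\sigma$ can be chosen in $e^{o(|V|)}$ ways.
\end{proof}

\begin{theorem}\label{th:all}
For all sufficiently large $k$, we have $\nu(k)\le32\lceil\sqrt{k\ln k}\,\rceil$.
\end{theorem}
\begin{proof}
Put $K=\lceil\sqrt{k\ln k}\,\rceil$, $\ell=32K$, and $a=\lfloor k/(2K)\rfloor$, so that $k/3\le aK\le k/2$.
Let $\Sigma=\Z_k$, $B=\{0,\dots,aK-1\}$, and $s_i=\lfloor ik/\ell\rfloor$ for $i=0,\dots,\ell-1$.
The $s_i$ are distinct, and every symbol lies in at least $\ell/4$ of the sets $B+s_i$.

{\em Step 1. Each $B+s_i$ can be partitioned into $K$-sets $O_i(c)$, $c\in\Z_a$, so that for every $c$}
\begin{itemize}
\item[(i)] {\em every symbol lies in fewer than $K$ of the sets $O_i(c)$;}
\item[(ii)] {\em every set $X$ of at most $4K$ symbols meets at least $|X|$ of the sets $O_i(c)$.}
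\end{itemize}
Choose the partitions uniformly and independently. The probability that (i) fails is at most
$ka\binom\ell Ka^{-K}\le ka(32e/a)^K=o(1)$.

For (ii), fix $c$, a set $X$ of $t\le4K$ symbols, and a set $R$ of $t-1$ indices. The set $O_i(c)$ misses $X$ with probability at most
$(1-1/a)^{|X\cap(B+s_i)|}$. The sum of these exponents over $i\notin R$ is at least $t(\ell/4-4K)=4Kt$, and $4K/a\ge8\ln k$.
So (ii) fails with probability at most $a\sum_{t\ge1}(k\ell)^tk^{-8t}=o(1)$.

{\em Step 2. For every $c$ and every set $X$ of at most $4K$ symbols, there is a $K\times\ell$ array whose $i$th column is an ordering
of $O_i(c)$, whose rows have no repeated symbols, and whose row $0$ contains $X$.}
Join each index $i$ to the symbols of $O_i(c)$. By (ii) and Hall's condition, this bipartite graph has a matching that covers $X$.
The indices have degree $K$, and the symbols have smaller degree by (i). So every maximum matching covers all the indices.
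Augmenting paths do not uncover vertices; hence some matching covers both $X$ and all the indices. It gives row $0$.
By K\"onig's edge-coloring theorem, the other edges split into $K-1$ matchings, which give the other rows.

{\em Step 3. The layers.} As $|B|\le k/2$, there is a latin square of order $k$ with a subsquare on $B$ \cite{Ev}.
Iterating it, we get a latin hypercube $f:\Sigma^d\to\Sigma$ with $f(B^d)=B$. Outside $B^d$, put $f_i=f+s_i$.

To define $f_i$ on $B^d$, identify $B$ with $\Z_a\times\Z_K$. Independently for every $\bar y\in V=\Z_a^d$, choose $X_{\bar y}$
uniformly among the sets of at most $4K$ symbols. Let $R_{\bar y}$ be an array from Step~2 for $c=y_1+\dots+y_d$ and $X=X_{\bar y}$, and put
$$f_i(\bar y,\bar x)=R_{\bar y}(x_1+\dots+x_d,\ i).$$
On every line of $B^d$, the function $f_i$ takes each value of $B+s_i$ once, as $f+s_i$ does.
So $f_0,\dots,f_{\ell-1}$ are latin hypercubes, and their values are distinct in every cell.

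{\em Step 4. Non-extendibility.} Suppose that a latin hypercube $f'$ differs from all the $f_i$ in every cell.
Then $g(\bar y)=f'(\bar y,\bar0)$ is a coloring with $g(\bar y)\notin X_{\bar y}$ for all $\bar y$.
So the family of Lemma~\ref{l:cont} contains an assignment $\Lambda$ such that
\begin{equation}\label{eq:surv}
\Lambda(\bar y)\ne X_{\bar y}\quad\mbox{for all }\bar y\in V.
\end{equation}
But $k/a\le3K$. So, for large $d$, every assignment of the family has at least $|V|/5$ lists of size at most $4K$,
and it satisfies (\ref{eq:surv}) with probability at most $(1-2^{-k})^{|V|/5}$. The family has only $e^{o(|V|)}$ members.
Hence, for large $d$, the sets $X_{\bar y}$ can be chosen so that none of them satisfies (\ref{eq:surv}), and then $f'$ does not exist.
\end{proof}

We have not determined whether the constant $2^{-d}$ in Theorem~\ref{th:fixed} is sharp, or whether that theorem holds for all large
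orders, including the primes and the powers of $2$. Theorem~\ref{th:bounded} suggests one more question.

\medskip
\textbf{Problem.} \emph{Is $\nu(k)$ bounded over all $k$? In particular, is it bounded over the primes?}

\end{document}
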